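# Optical absorption below the charge gap in the quarter-filled dimerized Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that at strong coupling the first optically allowed transition of the quarter-filled, dimerized Hubbard chain is set neither by the dimerization gap nor by the charge gap, but by the exchange energy $J\propto 1/U$. In spite of inversion symmetry, the spins carry an electric dipole, which we calculate in closed form at large dimerization. For all dimerizations outside a discrete set, it activates spin excitations on any given ring of at least 24 sites. It cannot do so on rings of up to 20 sites. In the infinite chain it produces an absorption band of weight $\propto U^{-7}$, whose existence we prove at any positive value of $T/J$. At $T=0$, the standard spinon solution of the Heisenberg chain implies that the limiting band extends down to zero frequency.

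## I. Introduction

The mid-infrared absorption of (TMTSF)$_2$PF$_6$ [1] is commonly discussed in terms of the Hamiltonian

$$H=-\sum_{x,\sigma}t_{x,x+1}\,(c^\dagger_{x+1\sigma}c_{x\sigma}+{\rm h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow},\tag{1}$$

where the hopping alternates between $t_1$ and $t_2<t_1$ and there is one carrier per dimer. Two energies are natural candidates for the absorption threshold. One is the dimerization gap $\Delta_D=2(t_1-t_2)$. The other is the charge gap $\Delta_\rho$, which tends to $\Delta_D$ as $U\to\infty$ and is much smaller at weak coupling [2].

Favand and Mila [3] diagonalized rings of up to 20 sites. They concluded that selection rules keep the first allowed transition near $\Delta_D$ even when $\Delta_\rho\ll\Delta_D$. This was later revised. Field theory [4] and the dynamical DMRG study of Benthien and Jeckelmann [5] place the threshold at $\Delta_\rho$. In particular, Ref. [5] finds no absorption below $\Delta_D$ at strong coupling.

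In both pictures the gapless spin excitations are dark, and there are good reasons to expect this. Spins are known to couple to light through virtual charge fluctuations, but the known mechanisms need triangular loops or a gauge field [6,7], inequivalent sites [8], or a phonon [9]. Eq. (1) has none of these. Moreover, the half-filled Hubbard chain, onto which it is often mapped, has a particle-hole symmetry that forbids such a coupling to all orders [6].

In this paper we show that the spin excitations of Eq. (1) are nevertheless optically active. The point is that five consecutive spins are enough to build a dipole, and that this dipole has a nonzero coefficient at quarter filling.

Section II states the results. Section III reduces the low-frequency conductivity to a spin problem. The dipole is calculated for large dimerization in Section IV, and its consequences for arbitrary dimerization are derived in Section V. Section VI discusses their scope.

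## II. General properties of the spin absorption

We set $t_1=e=\hbar=1$, take the sites one unit apart, and write $r=t_2/t_1$ and $g=1/U$. The ring has $L=2N$ sites and $N$ electrons, with $N$ even. The boundary conditions are periodic for odd $N/2$ and antiperiodic for even $N/2$, so that the ground state is a nondegenerate singlet. For $\omega>0$,

$$\sigma(\omega)=\frac{\pi}{L\omega}\sum_{m,n}(p_m-p_n)\,|\langle n|\hat\jmath|m\rangle|^2\,\delta(\omega-E_n+E_m),\tag{2}$$

where $p_m$ are the Gibbs weights.

At large $U$ the spins are governed by $Jh$, with $h=\sum_j{\bf S}_j\cdot{\bf S}_{j+1}$ and

$$J=g\,[1+r^2-4(G_1-rG_2)^2]>0.\tag{3}$$

Here $G_1,G_2\in[0,\frac12]$ are the averages $\langle c^\dagger_xc_{x+1}\rangle$ on the strong and weak bonds for half-filled spinless fermions. We write $e_{ij}=\frac12-2{\bf S}_i\cdot{\bf S}_j$ and $e_j=e_{j,j+1}$. A set of values of $r$ is called discrete if it has no accumulation point in $[0,1)$.

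*a) The dipole.* The polarization of the spin sector is $g^3P+O(g^4)$. The operator $P$ is a sum of exponentially localized terms and is analytic in $r$ on $[0,1)$. At large dimerization,

$$P=\frac{17947}{16384}\,r^8\,Q+O(r^{10}),\tag{4}$$

$$Q=\sum_j\left(e_{j,j+1}\,e_{j+2,j+4}-e_{j,j+2}\,e_{j+3,j+4}\right).\tag{5}$$

*b) Finite rings at $T=0$.* Let $\Omega(L)$ be the energy of the first allowed transition, and let $U\to\infty$. For $L\le20$, $\liminf\Omega(L)\ge\Delta_D$. For each $L\ge24$ and all $r$ outside a discrete set, $\Omega(L)=O(1/U)$.

*c) The infinite chain.* Fix $0<r<1$ and $\theta=T/J\ge0$. For any smooth $f$ with compact support in $(0,\infty)$,

$$\lim_{U\to\infty}\lim_{L\to\infty}\frac{U^6}{J}\int f(\omega/J)\,\sigma(\omega)\,d\omega=\frac\pi2\int f\,d\mu_\theta ,\tag{6}$$

$$\int f\,d\mu_\theta=\lim_{N\to\infty}\frac1N\big\langle[P,\,f_1({\rm ad}\,h)P]\big\rangle_\theta,\qquad f_1(x)=xf(x).\tag{7}$$

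Here $({\rm ad}\,h)A=[h,A]$, and the average is in the equilibrium state of the Heisenberg chain at temperature $\theta$. Limits are taken along subsequences. For $\theta>0$ the right-hand side does not depend on them, and for $\theta=0$ the average is in a translation-invariant ground state.

For all $r$ outside one discrete set, $\mu_\theta\neq0$ for every $\theta>0$. There is then a weight of order $U^{-7}$ per site at frequencies of order $1/U$, far below $\Delta_\rho\simeq\Delta_D$.

*d) The infinite chain at $T=0$.* For all $r$ outside a countable set, $\mu_0$ gives positive weight to every subinterval of $(0,\pi)$.

*e) Arbitrary repulsion.* For each $U>0$ outside a set with no accumulation point in $(0,\infty]$, the same conclusions hold in the limit $r\to0$, with a weight of order $r^{18}$ at frequencies of order $r^2$.

Statement d) and the $T=0$ part of e) use the spinon description of the infinite Heisenberg chain, recalled in Section V. The other statements are proved without it.

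## III. The strong-coupling method

We use local canonical transformations [10,11]. Since the spins are gapless, the errors must be controlled uniformly in $L$.

*a) Notation.* An operator is *extensive* if it is a translation-invariant sum of fermion-even terms $A_I$, supported on intervals $I$ of dimers, with $\|A_I\|\le Ce^{-\kappa|I|}$. We write $A=O(g^n)$ if $C=O(g^n)$, with $\kappa$ independent of $g$ and $N$. By the Lieb-Robinson bounds [12], this class is closed under commutators and under conjugation by the exponential of an anti-Hermitian member, and Taylor expansions hold within it. Terms that go around the ring disappear as $N\to\infty$ and are dropped.

Write the 16 states of a dimer as $\mathbb C^2\otimes\mathbb C^8$. The bonding doublet is $\mathbb C^2\otimes|0\rangle$, and the second factor carries the fermion parity. Let $M$ count the dimers whose second factor is not $|0\rangle$, and let $\Pi$ project on $M=0$. Let $D$ count the doubly occupied sites. We denote by $A^s$ the spin operator $\Pi A\Pi$, extended by the identity on the second factors.

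We call $A$ *diagonal* if it is a sum of exponentially localized terms that commute with $\Pi$, and *null* if these terms annihilate $\Pi$ on both sides. A diagonal $A$ equals $A^s$ plus a null operator.

A null Hermitian operator obeys $\pm A\le CM$. To see this, truncate each term to intervals of increasing length, and sandwich each truncation between projectors onto the states with an excited dimer in that interval. The successive differences are strictly local, null, and exponentially small. The same argument works with $D$ in place of $M$.

*b) Elimination of the charges.* Fix an arbitrarily large $n$. The usual expansion [10] brings $H$ to the form $UD+T_0+gT_1+\dots+O(g^n)$, where each $T_k$ has finite range and commutes with $D$.

For $D=0$, $T_0$ describes spinless fermions [13] with bands $\pm\varepsilon_k$, where $\varepsilon_ke^{i\phi_k}=1+re^{ik}$. A spinless hop from $x$ to $y$ defines an operator supported in $[x,y]$: it moves the charge, preserves the order of the spins, and vanishes if $[x,y]$ contains a doubly occupied site. So we can use the spinless rotation $V$ that multiplies the two sublattice amplitudes by $e^{\mp i\phi_k/2}$. Its generator is extensive and real, and commutes with $D$ and with inversion.

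Let $H_0=V^\dagger T_0V-{\rm const}$. For $D=0$,

$$H_0=\sum_k\varepsilon_k(\alpha_k^\dagger\alpha_k+\beta_k\beta_k^\dagger),$$

where $\alpha$ and $\beta$ are the antibonding and bonding orbitals of the dimers. Thus $H_0$ is null.

Fix $0<\gamma<1-r$. For $D=0$, $M$ is at most the number of $\alpha$ particles and $\beta$ holes. Subtracting $\gamma$ times this number from $H_0$ leaves a sum of positive multiples of localized projectors. Such identities extend to $D>0$ up to terms bounded by $CD$. Hence, for large $U$,

$$UD+H_0\ge\gamma M.\tag{8}$$

Now let $A$ be Hermitian and conserve $D$ and the particle number. Consider $H_0^{-1}(1-\Pi)A_I\Pi$. Weight each particle and hole by $e^{\kappa\,{\rm dist}(\cdot,I)}$, as in the Combes-Thomas method [14]. For small $\kappa$ the real part of the conjugated $H_0$ is still at least $\gamma$ on excited states. The component with an excitation at distance $\ell$ from $I$ therefore has norm at most $e^{-\kappa\ell}\|A_I\|/\gamma$.

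Sort the components by the smallest interval $I'$ containing $I$ and the excitations. Each has the form $B_{I'}\Pi$, with $B_{I'}$ supported in $I'$ and $\Pi B_{I'}=0$. Summing $B_{I'}-B_{I'}^\dagger$ defines an extensive operator $\mathcal I(A)$ such that

$$\mathcal I(A)^s=0,\qquad A-[H_0,\mathcal I(A)]\ \text{ is diagonal}.\tag{9}$$

Using $-\mathcal I$ as generator, order by order in $g$, we obtain a real unitary $W$ that respects the symmetries and gives

$$K\equiv W^\dagger HW=K_n+O(g^n),\qquad K_n=UD+H_0+K^s+gZ.\tag{10}$$

Here $Z$ is null and $K_n$ commutes with $D$. The functions $\varepsilon_k$ and $\phi_k$ are analytic for $r$ near $[0,1)$ and $k$ near the real axis, with ${\rm Re}\,\varepsilon_k>0$. So all these operators are analytic in $r$, with locally uniform exponential bounds.

*c) The spin operators.* Label the electrons from left to right. A hop that brings electrons $j$ and $j+1$ onto the same site multiplies the spin wave function by $e_j$. Every other hop leaves it unchanged. Each hop that ends in a state with $D>0$ costs a factor $g$, whereas $V$, $H_0^{-1}$ and the projectors act on the charges alone. The coefficient of $g^k$ in the spin sector is therefore a combination of products of at most $k$ operators $e_j$. At first order, Wick's theorem gives $K^s=Jh+O(g^2)$ up to a constant, with $J$ as in Eq. (3).

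Let $\hat x=\sum_xxn_x$, and let $\hat x_0$ be the same operator with each electron placed at the center of its dimer. Only their commutators with local terms are needed. We have $W^\dagger\hat xW=\hat x_0+R$, with $R$ extensive.

The operator $R^s$ is real, Hermitian and odd under inversion. But the real Hermitian lattice sums of at most two $e_j$ are spanned by $1$, $\sum_je_j$ and $\sum_j\{e_j,e_{j+m}\}$, which are all even. Hence $R^s=g^3P+O(g^4)$, which defines $P$.

Since $\hat\jmath=i[H,\hat x]$ and $\hat x_0$ is constant on the range of $\Pi$, the transformed current $j=W^\dagger\hat\jmath W$ satisfies

$$j^s=i[K^s,R^s]+O(g^n)=Jg^3\big(i[h,P]+O(g)\big).\tag{11}$$

*d) The state.* Let $\rho$ be the Gibbs state of $K$ at $T=\theta J$, and let $m={\rm tr}\,\rho M/N$. Let $\rho_s$ be its restriction to the factors $\mathbb C^2$, and put $\rho'=\rho_s\otimes|0\cdots0\rangle\langle0\cdots0|$.

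The free energy of $\rho$ is at most that of $\rho'$. With Eqs. (8) and (10) and subadditivity of the entropy, this gives

$$(\gamma-Cg)\,m\le T\,[-m\ln m-(1-m)\ln(1-m)+m\ln7]+O(g^n).$$

The first term on the right is at most $\gamma m/2+7Te^{-\gamma/2T}$, so $m=O(g^n)$. On $\ell$ consecutive dimers, $\rho$ and $\rho'$ thus differ in trace norm by $O(\sqrt{\ell g^n})$.

The same comparison, with any other spin state in place of $\rho_s$, shows that the limits of $\rho_s$ minimize the free energy density of $h$. For $\theta>0$ there is only one such state [15].

*e) The conductivity.* With $\tilde f(x)=f(x)/x$, Eq. (2) reads

$$\int f(\omega/J)\,\sigma\,d\omega=\frac{\pi}{2JN}\,{\rm tr}\,\rho\,[\,j,\ \tilde f({\rm ad}\,K/J)\,j\,].\tag{12}$$

The operator $\tilde f({\rm ad}\,K/J)$ averages the time evolution over times of order $1/g$, with rapidly decaying tails. The Lieb-Robinson velocity is uniform in $U$, because $UD$ is on-site. So the trace per site is $O(1/g)$ for any two extensive operators. Replacing $K$ by $K_n$ and $\rho$ by $\rho'$ changes it by $O(g^{n/2-3})$.

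It remains to remove the part of $j$ that creates charges. Split an operator $A$ into components $A^{(d)}$ that change $D$ by $d$, and set

$$B_1=\mathcal I(A^{(0)})+\sum_{d\ne0}\frac gd\,A^{(d)}.$$

By Eq. (9), $A-[K_n,B_1]$ is diagonal up to $O(g)$. Iterating, we get

$$A=A'+[K_n,B]+O(g^n),\qquad A'\ \text{diagonal},\quad A'^s=A^s,\quad B^s=0.$$

Inside $\tilde f({\rm ad}\,K_n/J)$, the commutator with $K_n$ gives a factor $J$ and replaces $\tilde f(x)$ by $x\tilde f(x)$. We may now decompose $B$ in the same way, and repeat as often as we wish.

Up to an arbitrarily high power of $g$, the second $j$ in Eq. (12) can therefore be taken diagonal. Since $\rho'=\Pi\rho'\Pi$, only $j^s$ and $K^s$ then contribute. Finally, $K^s/J=h+O(g)$, so Eq. (11) gives Eq. (6).

## IV. Large dimerization

*a) The form of the dipole.* If one weak bond is cut, the construction of Section III factorizes. Reversing the sign of one weak bond is a gauge transformation. A term of $R^s$ that involves $m$ weak bonds is therefore $O(r^{2m})$.

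The real, Hermitian, rotation-invariant operators on four consecutive spins are spanned by $1$, the ${\bf S}_i\cdot{\bf S}_j$, and the three products of two such factors on distinct spins. Their lattice sums are all even under inversion. So $R^s=O(r^8)$ at every order in $g$.

On five spins, the odd part of a product of three $e_j$ comes only from the index sets $\{0,1,3\}$ and $\{0,2,3\}$. Hermiticity and inversion leave

$$P=\tfrac12C_0r^8\sum_j\big(\{e_j,e_{j+1}\}e_{j+3}-e_j\{e_{j+2},e_{j+3}\}\big)+O(r^{10}).$$

The sum equals $Q$, because $\{e_0,e_1\}=e_0+e_1-e_{02}$.

To find $C_0$, replace each $ge_j$ by a number $\lambda_j$. The same expansion then computes $\langle\hat x\rangle$ in the ground state of a pure charge problem, and $C_0r^8$ is the coefficient of $\lambda_0\lambda_1\lambda_3$. We add a field term $-2\eta\hat x$ and expand the energy to first order in $\eta$ and in each $\lambda_j$.

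*b) The contribution of one dimer.* We use the linked-cluster expansion in the weak bonds [16]. The cluster has five dimers, and each of its four weak bonds is crossed once in each direction. Let $s$ be the imaginary time of the leftward crossing minus that of the rightward one. The field contributes a factor $e^{4\eta s}$ per bond.

Call the left and right sites of a dimer $a$ and $b$. With $A=(1-\eta)/2$ and $B=(1+\eta)/2$, its one-electron states are

$$v=\sqrt A\,a+\sqrt B\,b,\qquad v'=-\sqrt B\,a+\sqrt A\,b.$$

Relative to $v$, the state $v'$ has energy 2 and the empty dimer has energy 1. The two-electron state has energy $1-2\lambda$, where $\lambda$ belongs to the bond through which the second electron came.

An excursion of duration $x=|s|$ through the left bond acts on the one-electron states as $e^{-x}O_L$, with

$$O_L=\begin{cases}|a\rangle\langle a|,&s<0,\\ e^{2\lambda x}|w\rangle\langle w|+\lambda\,\delta(x)\,|a\rangle\langle a|,&s>0,\end{cases}\qquad w=b+\lambda a.$$

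Each term in $\lambda$ comes from one virtual double occupancy, and $\delta$ has its full weight on the side indicated. The operator $O_R$ for the right bond is the mirror image, with duration $y$, coupling $\lambda'$ and $w'=a+\lambda'b$.

An end dimer contributes $\langle v|O|v\rangle$. An inner dimer contributes the cumulant of its two excursions, integrated over their relative time. Removing the factor $e^{-x-y}$, this is

$$\frac n8=\langle v|O_L|v'\rangle\langle v'|O_R|v\rangle-(x+y)\langle v|O_L|v\rangle\langle v|O_R|v\rangle+\Lambda ,\tag{13}$$

where $\Lambda$ is the contribution of overlapping excursions. We label $n$ and $\Lambda$ by the signs of $s$ on the left and right bonds.

In the case $++$, the dimer holds one electron during the overlap. Put $p=\langle w|v\rangle(a+\lambda b)$, $q=\sqrt B\,a$ and $G(t)=e^{2t}|v\rangle\langle v|+|v'\rangle\langle v'|$. The two nested and the two staggered time orderings give

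$$\begin{aligned}\Lambda_{++}={}&(x-y)_+e^{2\lambda(x-y)}\langle p|G(y)|p\rangle+(y-x)_+\langle q|G(x)|q\rangle\\&+2\int_0^{\min(x,y)}e^{2\lambda(x-t)}\langle p|G(t)|q\rangle\,dt,\end{aligned}$$

where $(\cdot)_+$ is the positive part. In the case $+-$, the dimer holds three electrons, so the overlap is instantaneous:

$$\Lambda_{+-}=\lambda\delta(x)\,y\,e^{2\lambda'y}\langle w'|v\rangle^2+\lambda'\delta(y)\,x\,e^{2\lambda x}\langle w|v\rangle^2+\lambda\lambda'.$$

The last term describes the double occupancy moving from one site of the dimer to the other. In the case $-+$ no overlap is possible.

With $X=2x$, $Y=2y$ and $\xi=(X-Y)_+$, Eq. (13) becomes

$$\begin{aligned}n_{++}={}&(2+|X-Y|)\,e^{\min(X,Y)}+\lambda\big[(6+6\xi+\xi^2)\,e^{\min(X,Y)}-6-4\eta\\&-2(1+\eta)(X+Y)-(1+2\eta)XY-2(2+Y)\delta(X)\big],\\ n_{-+}={}&-(2+X+Y),\\ n_{+-}={}&n_{-+}+\lambda\,k(X,Y,\eta)+\lambda'k(Y,X,-\eta)+\lambda\lambda'k',\end{aligned}$$

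where

$$\begin{aligned}k={}&4\eta-2X-(X+Y)(2-2\eta+X)+2(2+Y)\delta(X),\\ k'={}&8-2XY-4\eta(X-Y)-(X+Y)\big[(2+X)(2+Y)+2\eta(X-Y)\big]\\&+\big[8\eta+(8+4\eta)Y+2Y^2\big]\delta(X)\\&+\big[-8\eta+(8-4\eta)X+2X^2\big]\delta(Y)-8\,\delta(X)\delta(Y).\end{aligned}$$

The kernel $n_{--}$ follows from $n_{++}$ by $X\leftrightarrow Y$, $\eta\to-\eta$ and $\lambda\to\lambda'$.

*c) The five-dimer cluster.* The first dimer supplies

$$u_+=\tfrac12(1+\eta),\qquad u_-=\tfrac12(1-\eta)+\lambda_0\big[1+\tfrac12(1-\eta)X+(1+\eta)\delta(X)\big].$$

Each inner dimer maps such a pair of functions to

$$\frac1{16}\sum_\pm\int_0^\infty dX\,e^{-X}(1\pm2\eta X)\,u_\pm(X)\,n_{\pm,\,\cdot}(X,Y).$$

We write $[c_0,c_1,\dots]$ for $\sum_mc_mX^m/m!$. After the second dimer, the coefficient $b$ of $\lambda_0$ and the coefficient $b'$ of $\lambda_0\lambda_1$ are

$$\begin{aligned}32b_+&=[-12+60\eta,\ -4+24\eta,\ 12\eta],\\32b_-&=[12-60\eta,\ 8-36\eta,\ 4-22\eta,\ 1-13\eta,\ -4\eta],\\32b'_-&=(-24+120\eta)\,\delta(X)\\&\quad+[-8+48\eta,\ 12-28\eta,\ 20-64\eta,\ 10-54\eta,\ 2-34\eta,\ -8\eta],\end{aligned}$$

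and $b'_+=0$. The third dimer has $\lambda=\lambda_1$ and $\lambda'=0$. After it, the coefficient $c$ of $\lambda_0\lambda_1$ is

$$\begin{aligned}512c_+&=[-230+2418\eta,\ -64+328\eta,\ -24-56\eta,\ -24\eta],\\512c_-&=[230-2418\eta,\ 166-2090\eta,\ 126-1746\eta,\ 90-1354\eta,\\&\qquad46-914\eta,\ 14-486\eta,\ 2-170\eta,\ -28\eta].\end{aligned}$$

The last two dimers supply the mirror image of $b$. The coefficient of $r^8\lambda_0\lambda_1\lambda_3$ in $-E_0$ is therefore

$$\frac12\sum_\pm\int_0^\infty dX\,e^{-X}(1\pm2\eta X)\,c_\pm(X;\eta)\,b_\mp(X;-\eta)=\frac{-24846+143576\,\eta}{32768}.$$

Since $\langle\hat x\rangle=-\frac12\partial_\eta E_0$, we find $C_0=17947/8192$, which is Eq. (4).

There are two useful checks. The relations $b_+(0)=-b_-(0)$ and $c_+(0)=-c_-(0)$ are required by the fermion anticommutator. Also, the mirrored cluster $\lambda_0\lambda_2\lambda_3$, evaluated from left to right, gives the same result with $\eta\to-\eta$.

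## V. Arbitrary dimerization

A nonzero dipole could still annihilate the ground state, and on small rings it does. We now decide when it absorbs.

*a) Rings with $L\le20$.* At $U=\infty$ the spinless fermions see a boundary twist fixed by the spin momentum [13]. The ground level consists of the filled lower band at the optimal twist, together with all spin states of the corresponding momentum. At first order in $g$ it is split by a positive multiple of $h$. Any other state with the same crystal momentum contains a charge excitation, and lies at least $\Delta_D$ higher.

A transition inside the ground level requires a singlet with the momentum of the ground state and the opposite parity. The singlets have a basis of noncrossing pairings of the $N$ spins, which translations and reflections permute up to an overall sign. The required state exists only if some pairing is not a rotation of its own mirror image.

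Pairings up to rotation correspond to plane trees with $N/2$ edges. Every plane tree with at most five edges equals its mirror image. The first exceptions have six edges, for instance the tree with three legs of lengths 1, 2 and 3. So there is no such transition for $N\le10$.

*b) Rings with $L\ge24$.* We first prove that $Q\psi\ne0$ for the Heisenberg ground state $\psi$ and all even $N\ge12$.

In the Marshall basis $\psi$ is positive and reflection invariant. On antiparallel spins, $e_{j,j+1}$ acts as $1+\tau_{j,j+1}$ and $e_{j,j+2}$ as $1-\tau_{j,j+2}$, where $\tau$ is the exchange. Both vanish on parallel spins.

Represent a configuration by heights on the bonds, which rise by 1 across $\downarrow$ and fall by 1 across $\uparrow$. For two profiles of the same parity, with pointwise maximum $u\vee v$ and minimum $u\wedge v$,

$$\psi(u\vee v)\,\psi(u\wedge v)\ge\psi(u)\,\psi(v).\tag{14}$$

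This is the lattice condition familiar from six-vertex height functions. Indeed, the matrix element of $1+\epsilon e_j$ that updates the height at $z$ is

$$(1+\epsilon)^{1-(u_{z-1}-u_{z+1})^2/4}\,\Big(\frac{\epsilon}{1+\epsilon}\Big)^{(u_z-u_z')^2/4},$$

which satisfies Eq. (14) jointly in $u$ and $u'$. The property survives products and sums over variables [17]. Finally, $\psi$ is a limit of products of such matrices applied to the constant function.

The inequality is strict if $u$ and $v$ arise from a common profile by raising a valley at $z_0$ and at $z_0+2$, respectively. To see this, write the eigenvalue equation as $\sum_z\Gamma_z={\rm const}$. Here $\Gamma_z=1+\psi(u^z)/\psi(u)$ if $u$ has an extremum at $z$, with $u^z$ the profile in which it is reversed, and $\Gamma_z=0$ otherwise. Assume equality in Eq. (14), and consider

$$\Gamma_z(u\vee v)+\Gamma_z(u\wedge v)-\Gamma_z(u)-\Gamma_z(v).$$

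- For $z=z_0$ and $z_0+2$ it vanishes.
- For $z=z_0+1$ it is positive, since this bond is an extremum only in $u\vee v$ and $u\wedge v$.
- For $z=z_0-1$ and $z_0+3$ it is a difference of two ratios, nonnegative by Eq. (14).
- For any other extremum, Eq. (14) shows that the ratios for $u$ and $v$ lie between the other two, and that their product is no larger. So it is again nonnegative.

The sum over $z$ cannot vanish, which is a contradiction.

Now take the configuration

$$\chi=\cdots\downarrow\downarrow\downarrow\ \uparrow\uparrow\ \downarrow\ \uparrow\uparrow\uparrow\uparrow\cdots,$$

with down spins at $-N/2+1,\dots,-1$ and at 2. For $N\ge12$, only the terms $-e_{-2,0}e_{1,2}$ and $-e_{-1,1}e_{2,3}$ of $Q$ act on it. Hence

$$(Q\psi)(\chi)=\sum_{(\tau,\tau')}\big[\psi(\tau\chi)-\psi(\chi)+\psi(\tau\tau'\chi)-\psi(\tau'\chi)\big],\tag{15}$$

with $(\tau,\tau')=(\tau_{-2,0},\tau_{1,2})$ and $(\tau_{-1,1},\tau_{2,3})$.

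In each of the four differences, $\tau$ reverses a triple that begins with $\downarrow$ and ends with $\uparrow$. Let $u$ be the profile before the reversal. Let $v$ be that of the configuration reflected about the middle of the triple, with the same heights at the ends of the triple.

Inside the triple, $v<u$. Outside it, $v\ge u$, because a down spin lies immediately to its left, while the half ring to its right contains only one. Thus $u\wedge v$ represents the reversed configuration, and $u\vee v$ its mirror image. By Eq. (14), each difference is nonnegative.

The logarithm of the ratio of the two sides of Eq. (14) is a sum of such logarithms for pairs of single valleys. For $\tau_{-2,0}$ acting on $\chi$, one pair is at the bonds $(-1,0)$ and $(1,2)$, so this difference is strictly positive. Therefore $Q\psi\neq0$. Being odd, $Q\psi$ is orthogonal to $\psi$, so $[h,Q]\psi\ne0$.

We return to the Hubbard ring. Let $w(g,r)$ be the sum of $|\langle n|\hat\jmath|0\rangle|^2$ over the states that emerge from the $U=\infty$ ground level. This level is isolated, and its lowest state is nondegenerate at first order in $g$. So $w$ is analytic near $g=0$ for all $0<r<1$.

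The terms omitted in Section III go around the ring and are $O(r^N)=O(r^{12})$. By Eqs. (3), (4) and (11), the coefficient of $g^8$ in $w$ is

$$\Big(\frac{5C_0}{4}\Big)^2\,\|[h,Q]\psi\|^2\,r^{20}+O(r^{22}).$$

It is analytic in $r$ and not identically zero, so its zeros form a discrete set. Outside this set $w>0$ for large $U$. All these states have energy $O(g)$, which proves statement b).

*c) The infinite chain at $\theta>0$.* In equilibrium, the form $\langle[A,[h,A']]\rangle_\theta/N$ is positive semidefinite on Hermitian extensive operators.

Suppose that $\mu_\theta=0$. Its second moment then vanishes, so the form vanishes on $A=i[h,P]$. By the Schwarz inequality, the state is invariant under the dynamics generated by $i[h,A]$. A symmetry of a finite-temperature equilibrium state commutes with the time evolution [18], so $({\rm ad}\,h)^3P=0$. Since ${\rm ad}\,h$ is self-adjoint for the trace scalar product per site, this forces $[h,P]=0$.

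But $[h,P]$ is analytic in $r$, and its leading term is a nonzero multiple of $r^8[h,Q]$. So it vanishes only on a discrete set. This completes the proof of statement c).

*d) The infinite chain at $T=0$.* Here we use two standard results of the exact solution [19,20]. We take them as given, and have not rederived them with the rigor of the preceding arguments.

(i) The ground state is unique, and the scattering states of an even number of spinons are complete. A spinon of rapidity $\beta$ has energy $\pi/(2\cosh\beta)$ and momentum $p\in(0,\pi)$, with $e^{ip}=z(\beta)=\tanh(\beta/2+i\pi/4)$.

(ii) The form factors $F_n(\beta_1,\dots,\beta_n)$ of a local operator are meromorphic. A general matrix element is a sum of terms in which some spinons are spectators and the others enter an $F_n$, with the outgoing rapidities shifted by $i\pi$.

The argument is a lattice version of Coleman's observation that a symmetry of the vacuum is a symmetry of the dynamics [21]. Let $F_n$ belong to the sum of two consecutive terms of $Q$. The measure (7) for $Q$ is a sum of integrals of $|F_n|^2$, times the energy, over the real points of the surfaces

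$$\prod_jz(\beta_j)=\pm1 .$$

Suppose that this measure vanishes on some subinterval of $(0,\pi)$.

For $n\ge4$, both surfaces have real points at every energy in $(0,\pi)$, namely those with $\sum_jp_j=2\pi$ or $\pi$. Both complex surfaces are also smooth and connected. Indeed, in the variables $z_j$ each is a torus $(\mathbb C^*)^{n-1}$ with the divisors $z_j=\pm1$ removed, and a loop around one divisor shifts $\beta_j$ alone by $2\pi i$. So $F_n$, which vanishes on an open set of real points, vanishes on the whole surface. Likewise, $F_2$ vanishes on the line $\beta_1=-\beta_2$.

Now $z(\beta+i\pi)=1/z(\beta)$. The crossed form factors therefore also vanish whenever the total momentum is conserved. The only exception has one incoming and one outgoing spinon of equal momentum, and hence of equal energy. So $Q$ has no matrix element between states of different energies. This contradicts $[h,Q]\ne0$.

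Thus the measure for $Q$ gives weight to every subinterval of $(0,\pi)$. For a nonzero $f\ge0$ supported in $(0,\pi)$, the integral $\int f\,d\mu_0$ is analytic in $r$, and by Eq. (4) its $r^{16}$ coefficient is positive. It vanishes only on a discrete set. Taking a countable family of such $f$ gives statement d).

*e) Arbitrary repulsion.* For any $U>0$, the isolated dimer has the positive charge gap $2+U/2-\sqrt{U^2/4+4}$. Section III can therefore be repeated with $r$ as the small parameter. The operator $H_0$ now describes isolated dimers with the chemical potential in this gap, and the first two transformations are not needed.

At second order a singlet gains more energy than a triplet, so $J$ is a positive multiple of $r^2$. By the argument of Section IV a), the dipole is $r^8P_8(U)+O(r^{10})$, where $P_8$ is a sum of terms on five spins. It is analytic in $g$ for $g\ge0$, and $P_8=\frac12C_0g^3Q+O(g^4)$.

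So $[h,P_8]\neq0$, except on a set of $U$ with no accumulation point in $(0,\infty]$. Parts c) and d) apply directly to $P_8$, and statement e) follows.

## VI. Discussion

No selection rule protects the charge gap of the quarter-filled, dimerized Hubbard chain. At strong coupling the first allowed transition lies at the exchange scale, below both $\Delta_D$ [3] and $\Delta_\rho$ [4,5]. The result covers dimerizations arbitrarily close to any given one, including the small value $t_2/t_1=0.9$ proposed for (TMTSF)$_2$PF$_6$.

The derivation also suggests why this absorption has escaped notice. The rings of Ref. [3] stop just short of $L=24$, the first size with a spin state of the right symmetry. The low-energy theories of Ref. [4] decouple spin and charge from the outset. On long chains, a weight of order $(t_1/U)^7$ is easily hidden by the broadening of the main peak. For the same reason, the spin band does not change the assignment of the mid-infrared structure to charge excitations.

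Three limitations should be kept in mind. The results are asymptotic, at large $U$ or at small $t_2$, and we have not estimated the weight at the intermediate values $U=5t_1$, $t_2=0.9t_1$. We have not shown that the exceptional sets are empty. Finally, statement d) concerns the limiting line shape and relies on the spinon description. That the threshold is exactly zero at fixed $U$ is the natural extrapolation, but it is not proved here.
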